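\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}

\title[$L^{2}$-Betti numbers and central transvections]{Vanishing of
$L^{2}$-Betti numbers of matrix groups over rings via central transvections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq 2$ and let $R$ be an infinite $(n-1)$-rigid ring. Ji and Ye proved
that the $L^{2}$-Betti numbers of the elementary group $E_{n}(R)$ vanish in
degrees $0,\dots ,n-2$. We give a short proof from the formal properties of
the von Neumann dimension. It quotes no vanishing theorem, uses neither
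amenability nor normal subgroups, and applies to every group between
$E_{n}(R)$ and $\mathrm{GL}_{n}(R)$. The method also extends their results on
symplectic and split orthogonal groups from principal ideal domains to all
infinite commutative rings, with one more degree in the symplectic case. The
proofs rest on resolutions by permutation modules whose stabilizers have
infinite center.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a simpler proof of the main theorem of Ji--Ye \cite{jy} on
the low-dimensional $L^{2}$-Betti numbers of matrix groups over rings. We
begin with the definitions and the earlier results.

Let $G$ be a discrete group, not necessarily countable. Its von Neumann
algebra $\N G$ is the weak closure of $\mathbb{C}[G]$ acting on $l^{2}(G)$ by
left translation. Each left $\N G$-module has a dimension in $[0,\infty ]$,
and the $L^{2}$-Betti numbers of $G$ are
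\begin{equation*}
b_{i}^{(2)}(G)=\dim _{\N G}\Tor_{i}^{\Z G}(\N G,\Z).
\end{equation*}
Our reference for this theory is L\"{u}ck \cite{lu}. Cheeger--Gromov
\cite{cg} showed that these numbers are all zero for an infinite amenable
group, and Tucker-Drob \cite{td} has extended this to countable inner amenable
groups. Bader--Furman--Sauer \cite{bf} showed that
$b_{i}^{(2)}(\mathrm{SL}_{n}(R))=0$ for $i\leq n-2$ when $R$ is an infinite
integral domain.

For an associative ring $R$ with identity, write $E_{n}(R)$ for the subgroup
of $\mathrm{GL}_{n}(R)$ generated by the elementary matrices $e_{ij}(r)$,
where $i\neq j$ and $r\in R$. An infinite ring is \emph{$m$-rigid} if any
$m-1$ homogeneous linear equations in $m$ unknowns have infinitely many common
solutions (see Definition \ref{de}). The case $G=E_{n}(R)$ of the following
statement is Theorem 1.1 of \cite{jy}.

\begin{theorem}
\label{main}Let $n\geq 2$, let $R$ be an infinite $(n-1)$-rigid ring, and let
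$G$ be a group with $E_{n}(R)\leq G\leq \mathrm{GL}_{n}(R)$. Then
$b_{i}^{(2)}(G)=0$ for $0\leq i\leq n-2$.
\end{theorem}

\begin{corollary}[\cite{jy}, Corollary 1.2]
\label{cor}If $R$ is an infinite commutative ring and $n\geq 2$, then the
$L^{2}$-Betti numbers of $\mathrm{GL}_{n}(R)$, $\mathrm{SL}_{n}(R)$ and
$E_{n}(R)$ vanish in degrees $0,\dots ,n-2$.
\end{corollary}

The only earlier proof that we know is the one in \cite{jy}, which adapts
Section 4.1 of \cite{bf}. It constructs an infinite abelian normal subgroup in
the stabilizer of $n-1$ vectors and then appeals to three vanishing theorems:

\begin{itemize}
\item the Cheeger--Gromov theorem on amenable groups;

\item the passage from a normal subgroup to the whole group (\cite{lu},
Theorem 7.2);

\item the $s$-normality criterion of \cite{bf} (Theorem 1.3), which is proved
there using cohomology with coefficients in the algebra of affiliated
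operators.
\end{itemize}

The proof given here quotes none of them. Its idea is to fix columns as well
as rows. If $u$ is a row and $x$ is a column with $ux=0$, then the
transvection $I+xu$ commutes with every matrix fixing both $u$ and $x$. So we
resolve $\Z$ by tuples of rows, and we resolve each term again by sequences of
columns that those rows annihilate. Every stabilizer then has an infinite
\emph{center}, and for such a group the vanishing can be read off from the
definition of the dimension. The whole proof of Theorem \ref{main} consists of
Lemmas \ref{center} and \ref{shift} and the first argument of Section
\ref{proofs}. Corollary \ref{cor} no longer requires Suslin's normality
theorem, noetherian rings or a passage to directed unions.

The method applies to other matrix groups. For a commutative ring $R$, let
$\mathrm{Sp}_{2n}(R)$ and $\mathrm{O}(n,n)(R)$ be the isometry groups of the
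form
\begin{equation*}
\langle x,y\rangle =x^{T}
\begin{pmatrix}
0 & I_{n} \\
\varepsilon I_{n} & 0
\end{pmatrix}
y
\end{equation*}
on $R^{2n}$, with $\varepsilon =-1$ and $\varepsilon =1$ respectively. For an
$n\times n$ matrix $B$, put
\begin{equation*}
s(B)=
\begin{pmatrix}
I_{n} & B \\
0 & I_{n}
\end{pmatrix}.
\end{equation*}
The elementary subgroup $\mathrm{ESp}_{2n}(R)$ contains $s(B)$ for every
symmetric $B$. The elementary subgroup $\mathrm{EO}(n,n)(R)$ contains $s(B)$
for every alternating $B$ (skew-symmetric with zero diagonal). Hence the next
theorem covers both the full groups and their elementary subgroups.

\begin{theorem}
\label{main2}Let $R$ be an infinite commutative ring and $n\geq 2$.

\begin{enumerate}
\item[(i)] If $G\leq \mathrm{Sp}_{2n}(R)$ contains $s(B)$ for every symmetric
$B$, then $b_{i}^{(2)}(G)=0$ for $0\leq i\leq n-1$.

\item[(ii)] If $G\leq \mathrm{O}(n,n)(R)$ contains $s(B)$ for every
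alternating $B$, then $b_{i}^{(2)}(G)=0$ for $0\leq i\leq n-2$.
\end{enumerate}
\end{theorem}

Theorem 1.3 of \cite{jy} treats principal ideal domains in degrees
$i\leq n-2$, and Remark 4.3 there leaves general commutative rings open. The
ranges in Theorem \ref{main} and Theorem \ref{main2}(i) are optimal for every
$n$, since Petersen--Sauer--Thom \cite{pst} show that
$b_{n-1}^{(2)}(\mathrm{SL}_{n}(\mathbb{F}_{q}[t]))$ and
$b_{n}^{(2)}(\mathrm{Sp}_{2n}(\mathbb{F}_{q}[t]))$ are positive. We do not
consider the results of \cite{jy} on acylindrical hyperbolicity.

\section{Stabilizers with infinite center}

We use only the following facts about the dimension (cf. \cite{lu},
Definition 6.6, Theorem 6.7 and Theorem 6.29).

\begin{enumerate}
\item[(D1)] The dimension of an $\N G$-module is, by definition, the supremum
of the dimensions of its finitely generated projective submodules.

\item[(D2)] The dimension is additive on short exact sequences and on
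arbitrary direct sums.

\item[(D3)] For $H\leq G$, the functor $\N G\otimes _{\N H}-$ is exact and
preserves dimension.
\end{enumerate}

\begin{definition}
For a left $\Z G$-module $M$, put
$\beta _{i}(M)=\dim _{\N G}\Tor_{i}^{\Z G}(\N G,M)$. We call $M$
\emph{negligible} if $\beta _{i}(M)=0$ for all $i\geq 0$.
\end{definition}

Thus $b_{i}^{(2)}(G)=\beta _{i}(\Z)$. Neither of the next two lemmas is new.
The first also follows from \cite{cg}; we prove it by the classical
observation that the center of a group acts trivially on its homology. The
second is ordinary dimension shifting, a device that also underlies the
criterion of \cite{bf} (compare \cite{lu}, Theorem 6.54).

\begin{lemma}
\label{center}Let $X$ be a $G$-set in which the stabilizer of every point has
infinite center. Then the permutation module $\Z[X]$ is negligible.
\end{lemma}

\begin{proof}
By (D2) we may assume $X=G/H$. Let $P_{\ast }$ be a free $\Z H$-resolution of
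$\Z$. Then $\Z G\otimes _{\Z H}P_{\ast }$ is a free resolution of $\Z[X]$, so
(D3) gives
\begin{equation*}
\beta _{i}(\Z[X])=\dim _{\N H}V,\qquad
V=H_{i}(\N H\otimes _{\Z H}P_{\ast }).
\end{equation*}
Let $z$ lie in the center $Z$ of $H$. Multiplication by $z$ is a $\Z H$-linear
chain map of $P_{\ast }$ lifting the identity of $\Z$, hence is homotopic to
the identity. Since $za\otimes c=a\otimes zc$ for $a\in \N H$ and
$c\in P_{\ast }$, the group $Z$ acts trivially on $V$. A finitely generated
projective submodule of $V$ embeds in some $(\N H)^{r}\subseteq l^{2}(H)^{r}$.
But a square-summable function that is constant on the infinite cosets of $Z$
is zero. So every such submodule is zero, and $\dim _{\N H}V=0$ by (D1).
\end{proof}

\begin{lemma}
\label{shift}Let $C_{d}\rightarrow \cdots \rightarrow C_{0}\rightarrow
M\rightarrow 0$ be an exact sequence of $\Z G$-modules with
$C_{0},\dots ,C_{d}$ negligible. Then $\beta _{i}(M)=0$ for $0\leq i\leq d$.
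In particular, a module with a resolution by negligible modules is negligible.
\end{lemma}

\begin{proof}
Let $M_{k}$ be the image of the arrow leaving $C_{k}$, so that $M_{0}=M$. For
$k<d$ the sequence
$0\rightarrow M_{k+1}\rightarrow C_{k}\rightarrow M_{k}\rightarrow 0$ is
exact. The long exact sequences of $\Tor$ and (D2) give
\begin{equation*}
\beta _{i}(M_{0})\leq \beta _{i-1}(M_{1})\leq \cdots \leq \beta
_{0}(M_{i})\leq \beta _{0}(C_{i})=0.\qedhere
\end{equation*}
\end{proof}

For a surjection $Y\rightarrow X$ of $G$-sets, let $Y^{[q]}$ be the set of
tuples $(y_{0},\dots ,y_{q})$ of points lying in one fiber. With the usual
alternating sum of deletions as the boundary, we have the \emph{standard
resolution}
\begin{equation}
\cdots \rightarrow \Z[Y^{[1]}]\rightarrow \Z[Y^{[0]}]\rightarrow
\Z[X]\rightarrow 0.  \label{std}
\end{equation}
It is exact, because prefixing a chosen point of each fiber is a contracting
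homotopy.

\section{Rigid rings}

\begin{definition}[\cite{jy}, Definition 3.1]
\label{de}Let $m\geq 1$. An infinite ring $R$ is \emph{$m$-rigid} if, for each
$(m-1)\times m$ matrix $A$ over $R$, there are infinitely many columns
$x\in R^{m}$ with $Ax=0$.
\end{definition}

The rest of this section concerns commutative rings and is not needed for
Theorem \ref{main}. It is shown in \cite{jy} (Lemma 3.5, Corollary 3.8) that
an infinite commutative ring is $m$-rigid if $m=2$ or if it has an infinite
noetherian subring. We treat all cases at once, by varying the usual
construction of an associated prime. Write $\Ann(J)$ for the annihilator of a
subset $J\subseteq R$.

\begin{lemma}
\label{prime}An infinite commutative ring $R$ has a prime ideal $\p$ such that
$a\Ann(J)$ is infinite for every $a\notin \p$ and every finite
$J\subseteq \p$.
\end{lemma}

\begin{proof}
Consider the ideals all of whose finite subsets have infinite annihilator. The
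zero ideal is one of them and $R$ is not. By Zorn's lemma there is a maximal
one, say $\p$. If $a\notin \p$, some finite set $\{c_{j}+r_{j}a\}$ with
$c_{j}\in \p$ and $r_{j}\in R$ has finite annihilator. Put
$J_{a}=\{c_{j}\}$. Then multiplication by $a$ has finite kernel on
$\Ann(J_{a})$. Since $\Ann(J\cup J_{a})$ is infinite, so is
$a\Ann(J\cup J_{a})\subseteq a\Ann(J)$.

If $a,b\notin \p$, multiplication by $ab$ on the ideal $\Ann(J_{a}\cup J_{b})$
is a composite of two endomorphisms with finite kernel. Thus
$\Ann(J_{a}\cup J_{b}\cup \{ab\})$ is finite and $ab\notin \p$. So $\p$ is
prime.
\end{proof}

\begin{proposition}
\label{comm}Infinite commutative rings are $m$-rigid for all $m\geq 1$.
\end{proposition}

\begin{proof}
Let $A$ be an $(m-1)\times m$ matrix and take $\p$ as in Lemma \ref{prime}.
Linear algebra over the fraction field of $R/\p$ gives a column $x\in R^{m}$
with an entry outside $\p$ such that the set $J$ of entries of $Ax$ lies in
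$\p$. Then $x\Ann(J)$ is an infinite set of solutions.
\end{proof}

\section{Proofs\label{proofs}}

The transvections below, and the use of linear equations to produce them, come
from \cite{bf} and \cite{jy}. What we add is the $G$-set $Y$, which makes them
central.

\begin{proof}[Proof of Theorem \protect\ref{main}]
Let $g\in G$ act on columns by $x\mapsto gx$ and on rows by
$u\mapsto ug^{-1}$, so that the product $ux$ is invariant. Let $U$ be the
orbit of the row $(1,0,\dots ,0)$. By Lemma \ref{shift}, applied to the
standard resolution
\begin{equation*}
\cdots \rightarrow \Z[U^{2}]\rightarrow \Z[U]\rightarrow \Z\rightarrow 0,
\end{equation*}
it suffices to show that $\Z[U^{k+1}]$ is negligible for $0\leq k\leq n-2$.

Fix such a $k$. Let $Y$ be the $G$-set of all $(u_{0},\dots ,u_{k};\xi )$,
where $u_{j}\in U$ and $\xi =(x_{1},x_{2},\dots )$ is an infinite sequence of
distinct columns with $u_{j}x_{m}=0$ for all $j$ and $m$. The projection
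$Y\rightarrow U^{k+1}$ is onto. Indeed, after translating by $G$ we may assume
$u_{0}=(1,0,\dots ,0)$. The conditions $u_{j}x=0$ then say that the first
entry of $x$ is zero and that the other $n-1$ entries satisfy $k\leq n-2$
linear equations. By rigidity there are infinitely many such $x$.

Let $H$ be the stabilizer of a point
$(u_{0},\dots ,u_{k};\xi _{0},\dots ,\xi _{q})$ of $Y^{[q]}$. Again we may
assume $u_{0}=(1,0,\dots ,0)$. For each term $x$ of $\xi _{0}$, put
\begin{equation*}
t_{x}=I_{n}+xu_{0}.
\end{equation*}
Writing $x=(0,r_{2},\dots ,r_{n})^{T}$, we have
$t_{x}=e_{21}(r_{2})\cdots e_{n1}(r_{n})$, so the $t_{x}$ are infinitely many
distinct elements of $G$. They fix each row $u_{j}$, since $u_{j}x=0$. They
fix each term $y$ of $\xi _{0},\dots ,\xi _{q}$, since $u_{0}y=0$. So they lie
in $H$. Every $h\in H$ satisfies $hx=x$ and $u_{0}h=u_{0}$, whence
\begin{equation*}
ht_{x}=h+xu_{0}=t_{x}h.
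\end{equation*}
Thus $H$ has infinite center, and each $\Z[Y^{[q]}]$ is negligible by Lemma
\ref{center}. By (\ref{std}) and Lemma \ref{shift}, so is $\Z[U^{k+1}]$.
\end{proof}

\begin{proof}[Proof of Corollary \protect\ref{cor}]
Combine Theorem \ref{main} and Proposition \ref{comm}.
\end{proof}

For the groups of Theorem \ref{main2} we replace the standard resolution of
$\Z$ by a complex of pairwise orthogonal vectors. Its exactness is shown by a
coning argument of the kind familiar from homological stability.

\begin{proof}[Proof of Theorem \protect\ref{main2}]
Take $\p$ as in Lemma \ref{prime} and let $F$ be the fraction field of $R/\p$.
Let $L$ be the set of vectors $(a,0)\in R^{n}\oplus R^{n}$ such that the
column $a$ has an entry outside $\p$. The form vanishes on $L\times L$. Write
$v\perp w$ if $\langle v,w\rangle \in \p$. Let $C_{k}$ be the permutation
module on the tuples $(v_{0},\dots ,v_{k})$ of vectors in $G\cdot L$ with
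$v_{i}\perp v_{j}$ for all $i,j$. These modules form a complex under the usual
boundary $\partial $, with $C_{-1}=\Z$ spanned by the empty tuple. We claim
that
\begin{equation}
C_{n-1}\rightarrow \cdots \rightarrow C_{0}\rightarrow \Z\rightarrow 0
\label{iso}
\end{equation}
is exact.

By induction on $k=-1,\dots ,n-2$ we define additive maps
$D\colon C_{k}\rightarrow C_{k+1}$ with $\partial D+D\partial =\mathrm{id}$,
such that for each tuple $\sigma $ the chain $D\sigma $ involves only entries
of $\sigma $ and vectors in $L$. A tuple $\sigma \in C_{k}$ has at most $n-1$
entries. Linear algebra over $F$ therefore gives $w\in L$ with $w\perp v$ for
every entry $v$ of $\sigma $. By the inductive hypothesis,
$\sigma -D\partial \sigma $ is a cycle, and $w\perp v$ for every vector $v$
occurring in it. (For $k=-1$ this cycle is $\sigma $.) Let $D\sigma $ be
obtained from it by prefixing $w$ to every tuple. Then
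$\partial D\sigma =\sigma -D\partial \sigma $, and the claim follows.

Let $H$ be the stabilizer of a tuple $(v_{0},\dots ,v_{k})\in C_{k}$. By
(\ref{iso}), (D2) and Lemma \ref{shift}, it suffices to show that $\Z[G/H]$ is
negligible, for $k\leq n-1$ in case (i) and for $k\leq n-2$ in case (ii). We
may assume $v_{0}=(a,0)\in L$. Put
$J=\{\langle v_{0},v_{j}\rangle \mid 0\leq j\leq k\}\subseteq \p$.

\smallskip
\noindent \textbf{Case (i).} For $r\in \Ann(J)$, the element
\begin{equation*}
s(raa^{T})\colon x\longmapsto x+r\langle v_{0},x\rangle v_{0}
\end{equation*}
of $G$ fixes every $v_{j}$ and commutes with every isometry fixing $v_{0}$.
Since $aa^{T}$ has an entry outside $\p$, Lemma \ref{prime} gives infinitely
many such elements. So $H$ has infinite center and Lemma \ref{center} applies.

\smallskip
\noindent \textbf{Case (ii).} For $y\in R^{2n}$ with
$\langle v_{0},y\rangle =0$, define
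\begin{equation*}
N_{y}(x)=\langle y,x\rangle v_{0}-\langle v_{0},x\rangle y.
\end{equation*}
Then $N_{y}N_{y^{\prime }}(x)=-\langle y,y^{\prime }\rangle \langle
v_{0},x\rangle v_{0}$ is symmetric in $y$ and $y^{\prime }$, and
$hN_{y}h^{-1}=N_{hy}$ for $h\in H$. Hence the elements of $H$ of the form
$I_{2n}+N_{y}$ generate an abelian normal subgroup $A$ of $H$.

The group $A$ is infinite. Indeed, since $k\leq n-2$, there is $w=(b,0)\in L$
with $w\perp v_{1},\dots ,v_{k}$ such that the images of $a$ and $b$ in
$F^{n}$ are linearly independent. If $r$ annihilates $J$ and all
$\langle w,v_{j}\rangle $, then
\begin{equation*}
I_{2n}+N_{rw}=s\bigl(r(ab^{T}-ba^{T})\bigr)
\end{equation*}
lies in $G$ and fixes every $v_{j}$, so it lies in $A$. Since $ab^{T}-ba^{T}$
has an entry outside $\p$, Lemma \ref{prime} gives infinitely many such
elements.

Now apply (\ref{std}) to the surjection $Y=G/A\rightarrow G/H$. As $A$ is
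normal in $H$, every stabilizer in $Y^{[q]}$ is a conjugate of the infinite
abelian group $A$. Lemmas \ref{center} and \ref{shift} show that $\Z[G/H]$ is
negligible.
\end{proof}

\end{document}
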